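# Longest arcs on the universal cover of SL₂(ℝ) without a symmetry assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev [P] poses the longest-arc problem for the left-invariant metrics $I_1u_1^2-I_2u_2^2-I_3u_3^2$ on $\widetilde{\mathrm{SL}}_2(\mathbb R)$, and finds the cut time when $I_1=I_2<I_3\le\infty$. We find it for arbitrary $I_1,I_2,I_3$, including the sub-Lorentzian limits. For an open set of parameters, the cut locus switches infinitely often between two planes. We also correct the prolate case of [P].

## 1. The problem and the result

Let $G$ be the universal cover of $\mathrm{SU}_{1,1}$. We use the basis of [P], with $[e_1,e_2]=e_3$, $[e_3,e_1]=e_2$, $[e_2,e_3]=-e_1$. A point $q=(c,w)\in\mathbb R\times\mathbb C$ covers the matrix $q_0+2(q_1e_1+q_2e_2+q_3e_3)$, where
$$z=q_0+iq_1=\sqrt{1+|w|^2}\,e^{ic},\qquad w=q_2+iq_3 .$$

After scaling, and conjugating by $\exp(\frac\pi2e_1)$ if necessary, the metric is
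$$|u|^2=u_1^2-u_2^2/a-u_3^2/b,\qquad a\ge b .$$
We allow $b=0<a$, meaning the sub-Lorentzian constraint $u_3=0$. A curve $\dot x=xu$ is *causal* if $u_1>0$ and $|u|^2\ge0$. Let $d(q)$ be the supremum of $\int|u|\,dt$ over causal curves from $e$ to $q$, or $0$ if there are none. Put $I^+=\{d>0\}$.

Write
$$\langle x,y\rangle=x_1y_1-x_2y_2-x_3y_3,\quad A=\operatorname{diag}(1,a,b),\quad K(x)=\langle x,x\rangle,\quad E(x)=\langle Ax,x\rangle .$$
Future-directed geodesics have $h_1>0$ and solve
$$\dot g=g\,Ah,\qquad \dot h=[h,Ah]=\big((a-b)h_2h_3,\ (1-b)h_1h_3,\ (a-1)h_1h_2\big).\tag{1}$$
The quantities $E=E(h)$, $K=K(h)$ and $\operatorname{Ad}_gh$ are constant, and the speed is $\sqrt E$. The *cut time* is the supremum of the $T$ for which $g|_{[0,T]}$ is defined and longest.

### Previously known results

- The case $a=b=1$ is classical anti-de Sitter space. As in [P], we omit it.
- Grong and Vasil'ev [GV] found the attainable set for $a=1$, $b=0$.
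- Podobryaev [P2] treated the Berger family $a=b$.
- The main theorem of [P] treats $a=1>b\ge0$. The cut time is $2\pi/\sqrt K$ for $K>0$, and infinite otherwise.
- For the prolate family $a>1=b$, Theorem 4 and Corollary 2 of [P] assert that every point is attainable and that no longest arc exists. These two assertions are false, as (4) and part (B) below show. This metric is a warped anti-de Sitter metric, compare [BS].

All these cases have a continuous isotropy group. I know of no determination of the cut time when $1,a,b$ are distinct, although I could not search the literature.

### The new result

Let $P(\omega)=(\omega-1)(\omega-a)(\omega-b)$, $a_2=a$ and $a_3=b$. For $j=2,3$, define the (possibly degenerate) elliptic function $\omega_j(t)$ by
$$\ddot\omega=2\frac{d}{d\omega}\big[(E-K\omega)P(\omega)\big],\qquad \omega(0)=a_j,\quad\dot\omega(0)=0.\tag{2}$$
Thus $\dot\omega^2=4(E-K\omega)P(\omega)$. Put $\vartheta_j(t)=\int_0^t\omega_j$ and $\theta_j=\sqrt K\,\vartheta_j$.

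**Theorem.**

**(A)** *Let $0\le b\le a<1$. Every attainable point is reached by a longest arc. A timelike geodesic with $K\le0$ has infinite cut time. If $K>0$, its cut time $T$ is the unique positive solution of*
$$\max\{\theta_2(T/2),\theta_3(T/2)\}=\pi .$$

*Suppose also that $0<b<a$. For $E=1$ and $K\in(0,1]$, let $\Gamma_K$ be the set of corresponding cut points, and put*
$$N(K)=2\pi\Big(\sqrt K\int_b^a\frac{\omega\,d\omega}{\sqrt{(1-K\omega)P(\omega)}}\Big)^{-1}.$$
*The sets $\Gamma_K$ are pairwise disjoint. If $K=1$ or $N(K)\in\mathbb Z$, then $\Gamma_K$ is one point of the axis $w=0$. Otherwise it is a nonconstant curve, not contained in that axis. It lies in the plane $\operatorname{Re}w=0$ if $\lfloor N(K)\rfloor$ is even, and in $\operatorname{Im}w=0$ if $\lfloor N(K)\rfloor$ is odd.*

**(B)** *Let $0\le b\le1\le a$ and $a\ne b$. Define $\gamma\in[0,\pi/2]$ by $\sin^2\gamma=(a-1)/(a-b)$, and put*
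$$\Omega=\Big\{c<\pi-\gamma-\arcsin\frac{|\operatorname{Re}w|}{\sqrt{1+|w|^2}}\Big\}.$$
*Every attainable point of $\Omega$ is reached by a longest arc, which is unique if $d>0$. The cut time of a timelike geodesic from $e$ is its exit time from $\Omega$, or its whole lifetime if it never exits. Outside $\overline\Omega$ we have $d=+\infty$.*

**(C)** *Closed causal curves exist if and only if $b>1$. In that case $d\equiv+\infty$.*

Since $N(K)\to\infty$ as $K\to0$, the cut locus in (A) changes plane infinitely often.

The cut-time theorem of [P] is the boundary case $\gamma=0$ of (B). The prolate family is $\gamma=\pi/2$. There $g(t)=\exp(th(0))\exp(t(a-1)h_2e_2)$, and the exit condition $q_0=|q_2|$ gives
$$t_{\rm cut}=\frac2{\sqrt K}\operatorname{arccot}\frac{|h_2|}{\sqrt K}.$$

The use of reflections to bound the cut time follows Sachkov and [P]. Studying conjugate points through the linearized Euler equation is standard in Euler–Arnold theory. The main new tools are the endpoint formula of §3 and the turning estimate of §4. No theorem of [P] is used.

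## 2. Causal structure

In case (A) put $\Omega=G$. In case (B) put $\alpha=\cos\gamma$ and $\beta=\sin\gamma$, so that $a\alpha^2+b\beta^2=1$. The form $\langle\cdot,\cdot\rangle$ is Ad-invariant, and
$$[x,[y,y']]=\langle x,y'\rangle y-\langle x,y\rangle y',\qquad K([x,y])=K(x)K(y)-\langle x,y\rangle^2 .$$
As matrices, $4xy=-\langle x,y\rangle+2[x,y]$.

**Lemma 1.** *The function $d$ is lower semicontinuous. A longest arc of positive length is a reparametrized timelike geodesic.*

*Proof.* For $b>0$ this is standard [BEE]. Let $b=0$, and take a curve of positive length with $u_1\equiv1$. Its control is uniformly timelike on a set $S$ of positive measure.

No nonzero solution of $\dot h=[h,u]$ has $h_1=h_2=0$ almost everywhere on $S$, because then $h_3=\dot h_2=0$ almost everywhere on $S$ too. Hence the endpoint map is a submersion with respect to perturbations supported in $S$. This gives lower semicontinuity. It also excludes the abnormal case of the maximum principle, and the normal case gives (1) with $E>0$. ∎

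Geodesics are analytic. So **a timelike geodesic is not longest if a proper subarc can be replaced by a different geodesic arc of equal length.**

### The action on the line

The Möbius action on the circle lifts to an action of $G$ on $\mathbb R$:
$$q\varphi=\varphi+2\arg(z-iwe^{-i\varphi}),\tag{3}$$
with the argument chosen within $\pi/2$ of $c$. Put $\ell(\varphi)=(1,\cos\varphi,\sin\varphi)$. Then $\operatorname{Ad}_q\ell(\varphi)$ is a positive multiple of $\ell(q\varphi)$, and $u$ generates the vector field $f_u(\varphi)=\langle u,\ell(\varphi)\rangle$. Along a causal curve,
$$\frac d{dt}(x\varphi)=x'(\varphi)f_u(\varphi),\qquad f_u(\varphi)\ge u_1\big(1-\sqrt{k(\varphi)}\big),\qquad k(\varphi)=a\cos^2\varphi+b\sin^2\varphi .$$
Equality holds on exactly one null ray. So if $k(\varphi)\le1$, then $x\varphi$ is nondecreasing along causal curves and strictly increasing along timelike ones.

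In case (B), $k>1$ exactly on the arcs $(-\gamma,\gamma)+\pi\mathbb Z$, and (3) gives
$$\Omega=\{q:\ q\gamma<2\pi-\gamma,\ \ q(\pi+\gamma)<3\pi-\gamma\}.$$
In particular, if $x,y$ are attainable and $xqy\in\Omega$, then $q\in\Omega$.

**Proof of (C).** If $b\le1$, then $\mathcal T(x)=x(\pi/2)+x(-\pi/2)$ satisfies
$$\dot{\mathcal T}=x'(\tfrac\pi2)(u_1-u_3)+x'(-\tfrac\pi2)(u_1+u_3)\ge2u_1\min x'(\pm\tfrac\pi2)>0.\tag{4}$$
So there are no closed causal curves.

If $b>1$, consider the Gödel-type loop $\exp(se_1)\exp(re_2)\exp(-se_1)$, $0\le s\le2\pi$. It has $u_1=\cosh r-1$ and $u_2^2+u_3^2=\sinh^2r$, so it is timelike for large $r$. The open semigroup $I^+$ therefore contains $e$ and equals $G$. Repeating the loop gives $d\equiv\infty$. ∎

From now on we are in case (A) or (B).

**Lemma 2.** *On causal curves from $e$ to a compact subset of $\Omega$, the integral $\int u_1dt$ is uniformly bounded. It tends to zero as the endpoint tends to $e$. Every attainable point of $\Omega$ is reached by a longest arc.*

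*Proof.* Existence follows from the bound, by Arzelà–Ascoli and upper semicontinuity of length.

For fixed $\psi$, put $\varphi(t)=x(t)^{-1}\psi$ and $r(t)=\log x(t)'(\varphi(t))$. Then
$$\dot\varphi=-f_u(\varphi),\qquad \dot r=f_u'(\varphi).$$
In case (A), $\dot\varphi\le-(1-\sqrt a)u_1$, which suffices. In case (B), by (4), it suffices to confine the curves to a compact set.

*Suppose $b<1<a$.* For $u_1=1$ and $\varphi\in[\gamma,\pi/2]$ we have $f_u\ge0$. Equality requires $\varphi=\gamma$ and $u=(1,a\alpha,b\beta)$, where $f_u'=(a-b)\alpha\beta>0$. By compactness and symmetry, there are $C>0$ and $\delta\in(0,\gamma)$ such that, for all causal $u$,
$$f_u'+Cf_u\ge0\ \text{ on }[\gamma-\delta,\tfrac\pi2],\qquad f_u'-Cf_u\le0\ \text{ on }[\tfrac\pi2,\pi-\gamma+\delta].$$
The same holds after shifts by $\pi$.

Every point $x$ of our curves maps $[-\gamma,\gamma]$ and $[\pi-\gamma,\pi+\gamma]$ to intervals of length at most $2\pi-\varepsilon$, for a uniform $\varepsilon>0$. A Möbius map with very large derivative at a point stretches a fixed neighbourhood of that point over almost the whole circle. So $r$ is uniformly bounded above whenever $\varphi\in[-\gamma+\delta,\gamma-\delta]+\pi\mathbb Z$. It is also bounded at both ends of the curve.

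Now $\varphi$ can cross $\pi/2$ only downwards. If $\varphi(t)\in[\gamma-\delta,\pi/2]$, follow it forward until it reaches $\gamma-\delta$ or the curve ends. Meanwhile $r-C\varphi$ is nondecreasing, which bounds $r(t)$ above. If $\varphi(t)\in[\pi/2,\pi-\gamma+\delta]$, follow it backward and use $r+C\varphi$.

Thus $\sup x'$ is bounded, and hence so is $|w|$. Since $x\gamma$ is bounded, so is $c$.

*Suppose $a=1$.* Increase $a$ slightly. This enlarges the cone and keeps the given compact set inside $\Omega$.

*Suppose $b=1$.* The functions $\xi=x(\pi/2)$ and $\eta=x(-\pi/2)$ are monotone and bounded, with $\varepsilon\le\xi-\eta\le2\pi-\varepsilon$. They are coordinates on $G/\exp(\mathbb Re_2)$. Write $x=\varsigma(\xi,\eta)\exp(se_2)$ with a smooth section $\varsigma$. Then $\dot s=u_2+O(\dot\xi+\dot\eta)$, and
$$u_2^2\le a(u_1^2-u_3^2)=a\,\dot\xi\dot\eta/\sin^2\tfrac{\xi-\eta}2 .$$
So $s$ is bounded. ∎

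**Lemma 3.** *Let $b>0$. If a null geodesic from $e$ ends at $q\in\Omega$, then $q\notin I^+$.*

*Proof.* If $K=0$, we are in case (B), and $h$ is proportional to a fixed $\ell(\varphi)$ with $k(\varphi)=1$. Then $q\varphi=\varphi$, so $q\notin I^+$.

Let $K\ne0$. Let $Q$ be the convex planar domain $0<\eta-\xi<2\pi$, restricted in case (B) by
$$\gamma<\xi<2\pi-\gamma,\qquad \pi+\gamma<\eta<3\pi-\gamma .$$
Project curves by $x\mapsto(\xi,\eta)=(x^{-1}\xi_0,x^{-1}\eta_0)$. Along causal curves, the displayed upper bounds propagate forward and the lower bounds propagate backward. We choose $\xi_0,\eta_0$ so that $h(0)\in\operatorname{span}(\ell(\xi_0),\ell(\eta_0))$ and the geodesic projects into $Q$. The relation $h\in\operatorname{span}(\ell(\xi),\ell(\eta))$ then persists. Conjugation by $\exp(\pi e_1)$ lets us change the sign of $(h_2,h_3)$.

If $K<0$, put $\chi=\arg(h_2+ih_3)$, $\xi_0=\chi(0)+\pi$ and $\eta_0=\chi(0)+2\pi$. This suffices in case (A), where always $K<0$. In case (B), $K=(a-b)(\beta^2h_2^2-\alpha^2h_3^2)$, so we may assume $\chi(t)\in(\gamma,\pi-\gamma)$. The signs $f_h(\xi)>0>f_h(\eta)$ persist, while $f_h(\chi)<0<f_h(\chi+\pi)$. Hence $\xi>\chi$ and $\eta>\chi+\pi$ throughout, as required.

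If $K>0$, then $(a-b)(\alpha^2h_1^2-h_2^2)=E-bK<0$, so we may assume $h_2>\alpha h_1$. Choose $\xi_0\in(q\gamma,2\pi-\gamma)$. Then $\xi\in(\gamma,2\pi-\gamma)$ throughout. Let $\eta$ be the other end of the chord of the unit circle from $\xi$ through $(h_2,h_3)/h_1$. Since $\cos\xi<\alpha$, we get $\cos\eta>\alpha$. Thus $|\eta-2\pi|<\gamma$, as required.

For $(\xi,\eta)\in Q$, no causal $u$ has $f_u(\xi)=f_u(\eta)=0$. In case (A), $f_u$ has no zeros. In case (B), two distinct zeros would both lie in $[-\gamma,\gamma]$, or both in $[\pi-\gamma,\pi+\gamma]$, modulo $2\pi$.

Therefore the causal cone projects to a smooth field of pointed sectors on $Q$. The functional $\langle h,\cdot\rangle$ descends to $Q$, supports the sector and kills $Ah$. So the null geodesic follows one edge field. A smooth timelike curve from $e$ to $q$ would project into $Q$, be transverse to that field, and begin and end on one integral curve. This is impossible for a nonvanishing vector field on a simply connected planar domain, by Poincaré–Bendixson. ∎

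**Lemma 4.** *In case (B), $d=\infty$ outside $\overline\Omega$.*

*Proof.* By symmetry assume $q\gamma>2\pi-\gamma$. If $a>1$, choose $\gamma'\in(0,\gamma)$ with $q\gamma'>2\pi-\gamma'$. If $a=1$, put $\gamma'=0$. Then $q=q'\exp(te_1)$ with $t>0$ and
$$q'\in\Pi=\{x:x\gamma'=2\pi-\gamma'\}.$$
Since $I^+$ is open, it suffices to show that, for every $L>0$, the set $\{d>L\}$ accumulates at every point of $\Pi$.

*Suppose $a>1$.* The vectors $W_\pm=(k(\gamma'),a\cos\gamma',\pm b\sin\gamma')$ are timelike. The field $f_{W_+}$ has a repelling zero at $\gamma'$ and an attracting zero $\delta\in(-\gamma,\gamma')$. Also $f_{W_-}(\varphi)=f_{W_+}(-\varphi)$.

Timelike fields move each point of $(-\gamma,\gamma)$ in either direction, and the timelike field $e_1+e_2$ fixes $0$. So some $x$ has $x\delta=-\delta$ and $d(x)>L$.

Use affine coordinates on $(\delta,\delta+2\pi)$ and $(-\delta,2\pi-\delta)$, centred at $\gamma'$ and $2\pi-\gamma'$. If $x$ acts by $r\mapsto Br+B'$, then $\exp(sW_-)x\exp(sW_+)$ acts by $r\mapsto Br+e^{-\lambda s}B'$ with $\lambda>0$. It therefore converges to some $x_\infty\in\Pi$.

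Every point of $\Pi$ is $x_\infty y\exp(\tau W_+)$, with $y$ unipotent and fixing $\gamma'$. It is the limit of
$$\exp(sW_-)\,xy_s\exp((s+\tau)W_+),\qquad y_s=\exp(sW_+)y\exp(-sW_+)\to e .$$
These points have $d>L$ for large $s$, by Lemma 1.

*Suppose $a=1$.* Put $N_\pm=e_1\pm e_2$. In a real $2\times2$ model, $N_+=E_{12}$, $N_-=-E_{21}$ and $e_3=\frac12\operatorname{diag}(1,-1)$. For $\rho>0$ let
$$x=e^{N_+}\,e^{L(N_++N_-+2e_3)}\,e^{(1+1/\rho)N_-}\,e^{L(\rho N_++N_-/\rho-2e_3)}\,e^{\rho N_+}.$$
The corresponding broken curve has $\int u_3=0$ and $\int\sqrt{u_1^2-u_2^2}=4L$. Right multiplication by $\exp(-e_3\int_0^tu_3)$ makes it causal with $u_3=0$, the same endpoints and length $4L$. So $d(x)>L$.

We also have $x=e^{LN_-}x_0e^{LN_-/\rho}$, where $x_0=e^{N_+}e^{(1+1/\rho)N_-}e^{\rho N_+}$ is lower triangular with diagonal $(-1/\rho,-\rho)$. Following the three factors shows that $x_0(-\pi)\in(-\pi,2\pi)$, so $x_0(-\pi)=\pi$.

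Conjugation by $e^{se_3}$ preserves $d$. As $s\to\infty$, the conjugates of $x\exp(\nu e^{-s}N_+)$ tend to $e^{2\pi e_1}e^{-2\log\rho\,e_3}e^{\nu N_+}$. These limits exhaust $\Pi$. ∎

## 3. A reflection formula for the endpoint

In §§3–5 we assume $b>0$. Parametrize timelike segments from their midpoints:
$$g(0)=e,\qquad h(0)=p,\qquad q(t)=g(-t)^{-1}g(t),\qquad\mathcal E(p)=q(1).$$
Then $\mathcal E(tp)=q(t)$, and $\mathcal E$ is the Lorentzian exponential map composed with a diffeomorphism.

For $j=2,3$, let $\sigma_j$ change the sign of the $j$-th coordinate. It is an anti-automorphism, and it acts on $G$ by $q_j\mapsto-q_j$, fixing $c$. By (1),
$$\mathcal E(\sigma_jp)=\sigma_j\mathcal E(p).\tag{5}$$

Call the data *generic* if $1,a,b$ are distinct, $p_2p_3K\ne0$, $E\notin\{aK,bK\}$ and $p_1^2\notin\{p_2^2,p_3^2\}$.

Fix $j\in\{2,3\}$ in case (A), and $j=3$ in case (B). Then $\omega_j$ is bounded. Indeed, in case (A) we have $E>aK$, and $\omega_j$ stays in $[b,a]$. In case (B), $\omega_3$ stays in $[b,1]$ if $E\ge bK$, and in $[E/K,b]$ otherwise.

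The curve $\tilde h(t)=\sigma_jh(-t)$ also solves the Euler equation in (1). Put
$$m=\tfrac12(h+\tilde h),\qquad v=\tfrac12(h-\tilde h),\qquad n=[m,v]=[h,v].$$
Since $h$ and $\tilde h$ have the same $K$ and $E$, we have $\langle m,v\rangle=\langle Am,v\rangle=0$. Moreover,
$$\dot m=[m,Am]+[v,Av],\quad\dot v=[m,Av]+[v,Am],\quad[m,n]=-K(m)v,\quad[v,n]=K(v)m .$$

**Lemma 5.** *Let $p_j\ne0$. Then $K(v)<0$, and $Av=\omega v+\kappa n$ with $\omega=\omega_j$ and a smooth function $\kappa$. Let $R$ be the $K$-orthogonal reflection along $v$. Put $\nu=\operatorname{sgn}(p_j)v/\sqrt{-K(v)}$ and $S=\sin(\sqrt K\vartheta_j)/\sqrt K$, continued analytically to $K\le0$. Then*
$$\operatorname{Ad}_q=\sigma_jR\,e^{2\vartheta_j\operatorname{ad}h},\qquad q_j=\operatorname{sgn}(p_j)\sqrt{-K(v)}\;S.\tag{6}$$
*For $j=3$ we also have*
$$(q_2,q_1,q_0)=\cos\theta_3\;\nu-S[h,\nu].\tag{7}$$

*Proof.* We have $v(0)=p_je_j$, and $v$ never vanishes, by uniqueness for (1). Since $E(m)>0$ and $\langle Am,v\rangle=0$, it follows that $E(v)<0$.

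While $K(v)<0$, put $\omega=E(v)/K(v)$. The vector $Av-\omega v$ is orthogonal to $m$ and $v$, so it equals $\kappa n$ for some $\kappa$. Differentiation gives
$$\tfrac d{dt}K(v)=-2\kappa K(v)K(m),\quad \tfrac d{dt}E(v)=-2\kappa K(v)E(m),\quad\dot\omega=-2\kappa(E-K\omega).\tag{8}$$

Assume first that the data are generic. Near $t=0$, the vectors $m,v,n$ form a basis. In this basis the Gram determinant of $K$ is $K(n)^2$, and that of the form $\langle(A-\omega)\cdot,\cdot\rangle$ is $-(E-K\omega)\kappa^2K(n)^2$. Hence $P(\omega)=\kappa^2(E-K\omega)$, and so $\dot\omega^2=4(E-K\omega)P(\omega)$.

The vector $\dot v(0)=p_j[e_j,(A-a_j)m(0)]$ is not parallel to $e_j$, so $\kappa\not\equiv0$. Thus $\omega$ solves (2). By analyticity in $t$ and continuity in the data, $E(v)=\omega_jK(v)$ holds always. In particular $K(v)$ never vanishes.

Next, $\frac d{dt}\operatorname{Ad}_gv=\operatorname{Ad}_g[m-v,Av]$. So $V=\operatorname{Ad}_gn=[p,\operatorname{Ad}_gv]$ satisfies
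$$\dot V=\omega[p,V]+\kappa\big(K(v)-K(m)\big)V .$$
We have $m(-t)=\sigma_jm(t)$, $v(-t)=-\sigma_jv(t)$ and $n(-t)=\sigma_jn(t)$. Hence the last coefficient is odd in $t$, and $V(t)=e^{2\vartheta_j\operatorname{ad}p}V(-t)$.

It follows that the automorphisms $\operatorname{Ad}_qe^{-2\vartheta_j\operatorname{ad}h}$ and $\sigma_jR$ agree on $h$ and $n$, and hence on $[h,n]$. For generic data these vectors form a basis. This proves the first formula, in general by continuity.

Conjugation by the matrices $2e_j$ and $2\nu$ acts as $-\sigma_j$ and $-R$. Fixing the sign at $t=0$, we get $q=4e_j\nu\exp(2\vartheta_jh)$. Therefore
$$2e_jq=-S\langle\nu,h\rangle+2\big(\cos\theta_j\,\nu-S[h,\nu]\big).$$
The scalar and vector parts give the remaining formulas. ∎

By (8), $E-K\omega$ has constant sign, and $\omega_*=E(m)/K(m)$ is constant in $t$ whenever it is defined.

For $E\ne a_jK$, put $\mathcal I(t)=\int_0^t\omega/(E-K\omega)$. Differentiating the first integral of (2) in $K$, at fixed $E$ and $t$, gives $\frac d{dt}(\partial_K\omega/\dot\omega)=-\frac12\dot{\mathcal I}$. The ratio vanishes at $t=0$, so
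$$\partial_K\omega=-\tfrac12\dot\omega\,\mathcal I,\qquad \partial_K\theta_j=\frac{(E-K\omega)\mathcal I}{2\sqrt K}\quad(K>0).\tag{9}$$

## 4. Absence of conjugate points

Define an open set $\mathcal U$ of covectors with $E>0$ and $p_1>0$ as follows.

- In case (A), require $K\le0$ or $\max_j\theta_j(1)<\pi$.
- In case (B), require that $\mathcal E(p)$ is defined and lies in $\Omega$.

In both cases $p\in\mathcal U$ implies $tp\in\mathcal U$ for $0<t\le1$.

**Proposition 6.** *The map $\mathcal E$ is a local diffeomorphism on $\mathcal U$.*

**Step 1: reduction to generic data.** Suppose a segment in $\mathcal U$ has conjugate endpoints. A slightly longer concentric segment is still in $\mathcal U$, and its index form is indefinite, by the timelike Morse index theorem [BEE]. Both properties persist for nearby generic $(a,b,p)$ in the same case. Shrinking that generic segment about its midpoint produces one in $\mathcal U$ with conjugate endpoints. So we may assume the data are generic.

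**Step 2: a conjugate pair forces a full turn.** By a *solution* we mean a nonzero solution $y$ of
$$\dot y=[y,Ah]+[h,Ay],\qquad\langle Ah,y\rangle=0 .$$
Then $E(y)<0$, so $y$ is not parallel to $h$. Orient $\mathfrak g/\mathbb Rh$ by
$$\{x,x'\}_h=-K^{-1}\langle h,[x,x']\rangle .$$
View $Z=\operatorname{Ad}_gy$ in the fixed plane $\mathfrak g/\mathbb Rp$. Since $\dot Z=\operatorname{Ad}_g[h,Ay]$,
$$\{Z,\dot Z\}_p=-E(y)>0 .$$
We call the angle swept by $Z$ over $[-t,t]$ the *turn* of $y$.

A nonzero Jacobi field vanishing at $\pm t$ is normal, so it gives a solution $y=\delta h$. Conservation of $\operatorname{Ad}_gh$ gives $Z(-t)=Z(t)$, so its turn is at least $2\pi$.

It therefore suffices to show that every solution turns by less than $2\pi$. Independent solutions never become parallel in $\mathfrak g/\mathbb Rp$. So it also suffices to show that the solution $\dot h$ turns by less than $\pi$.

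**Step 3: $K<0$.** The vector $W=\operatorname{Ad}_ge_1$ satisfies
$$\{W,\dot W\}_p=(h_1^2-E)/K<0,\qquad\{W,\operatorname{Ad}_g\dot h\}_p=h_1(E-K)/K\ne0 .$$
Thus $\operatorname{Ad}_g\dot h$ never crosses a line that rotates backward. Its turn is less than $\pi$.

**Step 4: the turning estimate for $K>0$.** Rescale $p$ and $t$ so that $K=1$, and measure angles by $-\langle\cdot,\cdot\rangle$ on $p^\perp$. Now $K(m)=1-K(v)>0$ and $E-\omega=K(m)(\omega_*-\omega)$. Put
$$s=-\kappa/(\omega_*-\omega).$$
By (8), $s$ has the sign of $\dot\omega$. We claim that
$$\text{turn}\le2\theta_j+2\arctan\max(s,0)\tag{10}$$
**for the solution $\dot h$, and for every solution if $E>a_j$.**

Let $\tilde y(t)=\sigma_jy(-t)$. By (6), $\operatorname{Ad}_{g(t)}R\tilde y$ is $Z(-t)$ rotated by $2\theta_j$. It remains to pass from $R\tilde y$ to $y$ in $\mathfrak g/\mathbb Rh$. Put
$$\epsilon=\mathcal I\langle h,y\rangle=\mathcal I\langle\tilde h,\tilde y\rangle,\qquad y^0=y+\epsilon\dot h,\qquad\tilde y^0=\tilde y+\epsilon\dot{\tilde h},$$
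and consider the three steps
$$R\tilde y\ \longmapsto\ R\tilde y^0\ \longmapsto\ y^0\ \longmapsto\ y .$$

The first and last are shears. Since $\{y,\dot h\}_h=E\langle h,y\rangle$ and $R$ reverses orientation,
$$\{R\tilde y,R\tilde y^0\}_h=\{y^0,y\}_h=-E\,\mathcal I\,\langle h,y\rangle^2 .$$
If $E>a_j$, then $\mathcal I>0$, so these steps contribute nonpositive angles. If $y=\dot h$, then $\epsilon=0$ and they contribute nothing.

For the middle step, write $y^0=\delta m+\delta v$ and $\tilde y^0=\delta m-\delta v$. This is a joint variation of $p$ and $t$ with $\delta E=0$, $\delta K=2\langle h,y\rangle$ and $\delta t=\epsilon$. By (9), $\delta\omega=0$, which means $\kappa\langle n,\delta v\rangle=0$. The zeros of $\kappa$ are isolated, so $\langle n,\delta v\rangle=0$. Hence
$$\xi:=\langle n,\delta m\rangle=\langle n,y^0\rangle=\langle n,R\tilde y^0\rangle .$$
Vary the identities $\langle m,v\rangle=\langle Am,v\rangle=0$, and use that $(A-\omega_*)m$ is a multiple of $n$. This gives
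$$(\omega_*-\omega)\langle m,\delta v\rangle+\kappa\xi=0 .$$
The vectors $n$ and $n'=[h,n]=K(v)m-K(m)v$ form a positive orthogonal basis of $h^\perp$ and have equal length. We compute
$$\langle n',y^0-R\tilde y^0\rangle=2K(v)\langle m,\delta v\rangle-2K(m)\langle v,\delta m\rangle=2\langle m,\delta v\rangle=2s\xi .$$
So the middle step is the shear $(\xi,\eta)\mapsto(\xi,\eta+2s\xi)$. It advances a direction by at most $2\arctan\max(s,0)$.

All three shears depend continuously on $t$, equal the identity at $t=0$, and never reverse a vector. Their angles, together with $2\theta_j$, therefore add up to the turn exactly. This proves (10).

**Step 5: case (A).** Here $E>a>b$. The functions $\omega_2$ and $\omega_3$ oscillate between $b$ and $a$, half a period apart. So at any time one of them has $\dot\omega_j\le0$. For that $j$, (10) bounds every turn by $2\theta_j<2\pi$.

**Step 6: case (B).** Here $b<1<a$ and $j=3$. By (5) we may assume $p_2,p_3>0$. Then
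$$\omega_*=(p_1^2-ap_2^2)/(p_1^2-p_2^2)<1 .$$
Write $m=m_1(1,\alpha X,\beta Y)$. The inequalities $E(m)<K(m)$ and $K(m)>0$ become
$$Y^2<X^2,\qquad\alpha^2X^2+\beta^2Y^2<1 .$$
So $m_2$ stays positive. From $\dot m_3=(a-1)m_1m_2+\kappa K(v)m_3$ and $m_3(0)=0$, we get $m_3>0$ for $t>0$. Hence
$$0<Y<\min(X,1),\qquad D:=\alpha^2/X+\beta^2/Y-1>0,$$
where the last inequality follows from the power mean inequality.

The vector $v$ is orthogonal to $m$ and $Am$. By continuity from $t=0$, it is a positive multiple of $[m,Am]$, and thus of $(1,\alpha/X,\beta/Y)$. It is not an eigenvector of $A$, so $\kappa\ne0$ for $t>0$. Equations (2) and (8) give $\kappa(0)=0$ and $\dot\kappa(0)=-P'(b)<0$. So $\kappa<0$, and (8) yields
$$b<\omega<\omega_*\ \text{ if }E>b,\qquad \omega_*<\omega<b\ \text{ if }E<b .$$

As long as $q(t)\in\Omega$, formula (3) gives $\arg(ze^{i\gamma}-iw)=(q\gamma+\gamma)/2\in(0,\pi)$. Therefore
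$$\Lambda:=\alpha q_1+\beta q_0-q_2>0 .$$
At $\theta_3=\pi$, (7) would make $\Lambda$ a positive multiple of $-D$. Hence $0<\theta_3<\pi$.

Put $\lambda=\omega+\kappa\cot\theta_3$. By (7), $(q_2,q_1,q_0)$ is a positive multiple of $(A-\lambda)v$. Since $1-\lambda=\alpha^2(a-\lambda)+\beta^2(b-\lambda)$, the inequality $\Lambda>0$ says $F(\lambda)>0$, where $F=F_1+F_2$ and
$$F_1(x)=\alpha^2(a-x)(1/X-1),\qquad F_2(x)=\beta^2(b-x)(1/Y-1).$$
The affine function $F$ has slope $-D<0$.

*If $E>b$,* the identity $E(m)=\omega_*K(m)$ reads
$$X(1+X)F_1(\omega_*)+Y(1+Y)F_2(\omega_*)=0 .$$
Since $F_2(\omega_*)<0$ and $Y<X$, we get $F(\omega_*)<0$. So $\lambda<\omega_*$, which is equivalent to $\sin\theta_3+s\cos\theta_3>0$. Here $s>0$, so $\theta_3+\arctan s<\pi$. By (10), every turn is less than $2\pi$.

*If $E<b$,* the identity $E(v)=\omega K(v)$ reads
$$(1+1/X)F_1(\omega)+(1+1/Y)F_2(\omega)=0 .$$
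Since $F_2(\omega)>0$ and $Y<X$, we get $F(\omega)<0$. So $\lambda<\omega$, that is, $\theta_3<\pi/2$. Here $s<0$, so by (10) the solution $\dot h$ turns by less than $\pi$. ∎

## 5. Proof of (A) and (B) for $b>0$

We first record two facts.

**(i)** *If $\mathcal E(p^{(k)})\to q\in I^+\cap\Omega$, then a subsequence of $p^{(k)}$ converges to some $p$ with $E(p)>0$ and $\mathcal E(p)=q$.*

Indeed, Lemma 2 bounds $\int_{-1}^1h_1$. Since $|\frac d{dt}\log h_1|\le Ch_1$, we get $\sup h_1\le C'\int h_1$. So a subsequence converges to a solution of (1) on $[-1,1]$. The limit is not constant, by (C), and not null, by Lemma 3.

**(ii)** *A point sufficiently close to $e$ has at most one preimage under $\mathcal E$.*

The same estimate makes all its preimages small, and $d\mathcal E_0=2A$ is invertible.

### Case (B)

By Proposition 6 and (i), $\mathcal E:\mathcal U\to I^+\cap\Omega$ is a proper local diffeomorphism. It is onto, by Lemmas 1 and 2. Since $\mathcal U$ is connected, it is a covering, and by (ii) it has one sheet.

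So exactly one timelike geodesic reaches each point of $I^+\cap\Omega$, and it is the longest arc. A timelike geodesic that reaches $\partial\Omega$ leaves $\overline\Omega$ immediately, because $x\gamma$ and $x(\pi+\gamma)$ increase strictly. Lemma 4 completes the proof.

### Case (A): the cut time

Geodesics are complete, since $E-K=(1-a)h_2^2+(1-b)h_3^2$ is conserved.

Suppose $\theta_j(1)=\pi$. If $p_j\ne0$, then (5) and (6) give two distinct geodesics with equal endpoints and length. If $p_j=0$, they give $\partial\mathcal E/\partial p_j=0$, so the endpoints are conjugate. In either case no longer segment containing this one is longest. Thus every longest timelike segment has $K\le0$ or $\max_j\theta_j(1)\le\pi$.

By (6), $\mathcal E$ maps the connected set $\mathcal U\cap\{p_2,p_3>0\}$ into $I^+\cap\{q_2,q_3>0\}$. This map is proper by (i), because a limit with $p_j=0$ or $\theta_j=\pi$ has $q_j=0$. So it covers a component of the target, and by (ii) it is injective.

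Take $p$ in this quadrant of $\mathcal U$. A longest arc to $\mathcal E(p)$ exists. By (6) and the bound just proved, its midpoint covector lies in the same quadrant of $\mathcal U$, so it equals $p$. Reflections and lower semicontinuity extend optimality to every timelike $p\in\overline{\mathcal U}$. This proves the formula for the cut time.

### Case (A): the cut locus

Let $b<a$ and $E=1$. By (9), the cut time $T(K)$ is strictly decreasing. Since $d=T(K)$ on $\Gamma_K$, these sets are disjoint.

Let $\tau$ be the half-period of $\omega_2$. For integers $k\ge0$,
$$\theta_2(k\tau)=\theta_3(k\tau)=k\pi/N(K).$$
The function $\omega_2$ decreases on $[0,\tau]$, and $\omega_3(t)=\omega_2(\tau-t)$. So $\theta_2-\theta_3$ has sign $(-1)^k$ on $(k\tau,(k+1)\tau)$. With (6), this gives the parity rule.

If $K<1$, the midpoint covectors form a closed curve meeting both planes $p_2=0$ and $p_3=0$. If also $N(K)\notin\mathbb Z$, then (6) shows that $\Gamma_K$ has points both on and off the axis. If $K=1$ or $N(K)\in\mathbb Z$, then $\Gamma_K$ lies on the axis. It is then a single point, because $d(\exp se_1)$ is strictly increasing for $s\ge0$. ∎

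## 6. The sub-Lorentzian case $b=0$

Lemmas 1, 2 and 4 include $b=0$. Use a subscript for dependence on $b$, with $a$ fixed. If $p\in\mathcal U_0$, then $p\in\mathcal U_b$ for small $b>0$. Since $d_0\le d_b$ and $d_0$ is lower semicontinuous,
$$d_0(\mathcal E_0p)\le\liminf_{b\to0}d_0(\mathcal E_bp)\le\lim_{b\to0}2\sqrt{E_b(p)}=2\sqrt{E_0(p)} .$$
So these segments are longest, and so are their limits.

In case (B), Lemma 4 shows that optimality ends at the exit time. A longest arc to a point of $I^+\cap\Omega$ extends slightly as a longest arc. It is therefore unique, by the remark after Lemma 1.

In case (A), normalize $E=1$ and consider a geodesic arc longer than the claimed cut time $T(K)$. By continuity in $b$, the equality $\theta_j=\pi$ still implies $q_j=0$.

If $0<K<1$, neither $h_2$ nor $h_3$ vanishes identically. So the arc has a proper subarc of length $T(K)$ with $p_2p_3\ne0$ at its midpoint. Its reflection (5) has the same endpoints and length. It is a different curve, because the control determines $h_1$, $h_2$ and $h_3=\dot h_2/h_1$. So the arc is not longest.

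If $K=1$, the geodesic is $\exp(te_1)$. Suppose it were longest up to a time $T'>T(1)$. The function $T(K)$ is continuous and tends to infinity as $K\to0$, so some $K<1$ has $T(K)<T'$. Choose $j$ with $\theta_j(T(K)/2)=\pi$, and a midpoint covector with this $K$ whose other spatial coordinate vanishes. This gives a different longest arc, of length $T(K)$, ending on the axis. Since $d$ increases strictly along the axis, its endpoint is $\exp(T(K)e_1)$. This contradicts the remark after Lemma 1, and the theorem is proved. ∎
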